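\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\e}{\epsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
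\title{\bf Bounding Levi-flat balls in a Stein manifold\\ without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact connected real submanifold of codimension two in a Stein
manifold of dimension at least three, with two CR singular points, both
elliptic. We prove that $M$ bounds an immersed Levi-flat ball if and only if
none of its CR orbits is open. No convexity is assumed. If $M$ is of class $C^N$
with $N\ge4$, the ball is of class $C^{N/2}$ up to the boundary, and this
exponent is sharp. If $M$ lies in the boundary of a strongly pseudoconvex domain
$\Omega$, the ball is embedded and is the $\mathcal O(\ov\Omega)$-convex hull of
$M$. This strengthens a theorem of Fang, Huang, Yin and Zhou, and shows that the
Levi-flat variety of Dolbeault, Tomassini and Zaitsev has no singularities other
than self-intersections.
\end{abstract}

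\section{Introduction}

Let $M$ be a real submanifold of codimension two in a Stein manifold $\cM$ of
dimension $n+1$, and write $HM=TM\cap JTM$. For the manifolds studied here, $HM$
has complex rank $n-1$ except at finitely many \emph{CR singular points}, where
the tangent space is complex. Such a point is \emph{elliptic} if, in holomorphic
coordinates $(z,w)\in\CC^n\times\CC$ centered at it, $M$ is given by
$w=Q(z)+O(|z|^3)$ with $Q$ a positive definite real quadratic form. The \emph{CR
orbit} of a CR point is the set of points reached from it by following finitely
many integral curves of sections of $HM$ in the CR part of $M$.

For $n=1$, Bishop \cite{Bis} found a family of holomorphic discs attached to $M$
near an elliptic point. The regularity of the Levi-flat hypersurface that they
sweep out was studied in \cite{KW,MW,HK,Hu}. Recently Guilfoyle and Klingenberg
\cite{GK} obtained it with half the regularity of $M$ when the Bishop invariant
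is not zero. Bedford--Gaveau \cite{BG} and Bedford--Klingenberg \cite{BK} filled
two-spheres lying in strongly pseudoconvex boundaries. In this dimension
convexity cannot be dispensed with \cite{FM}.

For $n\ge2$ the problem is overdetermined. Dolbeault, Tomassini and Zaitsev
\cite{DTZ1} assumed that the CR singular points are elliptic, that the CR points
are non-minimal, and that $M$ contains no complex submanifold of dimension $n-1$.
They showed that the CR orbits are spheres and filled each of them by the theorem
of Harvey and Lawson \cite{HL}. The result is a Levi-flat variety that may be
singular, both in the interior and along $M$. Regularity was then proved for
graphs over strongly convex hypersurfaces of $\CC^n\times\RR$, away from the
elliptic points \cite{DTZ2}. Lebl, Noell and Ravisankar \cite{LNR1} obtained an
immersed solution when $M$ is a real analytic CR image of the boundary of a
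domain in $\CC^n\times\RR$. The closest result to ours is the theorem of Fang,
Huang, Yin and Zhou \cite[Theorem 1.1]{FHYZ}. They take $M$ of class $C^N$,
$N\ge6$, with two elliptic points and non-minimal CR points, and they require $M$
to lie in the boundary of a strongly pseudoconvex domain. They conclude that $M$
bounds a Levi-flat hypersurface of class $C^{[N/2]-2}$, which is the hull of
holomorphy of $M$ if $N\ge10$.

We show that, in contrast with the case $n=1$, the existence of a smooth solution
does not depend on convexity. We also determine its exact regularity. For odd
$N$, $C^{N/2}$ denotes the H\"older class $C^{(N-1)/2,\,1/2}$. For $N=\infty$ or
$\omega$, each of $N/2$, $N-1$, $N-2$ means $N$.

\begin{theorem}\label{main}
Let $\cM$ be a Stein manifold of dimension $n+1\ge3$, and let $N$ be an integer
$\ge4$, or $\infty$, or $\omega$. Suppose that
\begin{enumerate}[label={\rm({\bf\Alph*})}]
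\item $M\subset\cM$ is a compact connected $C^N$ submanifold of real dimension
$2n$ with exactly two CR singular points $p_\pm$, both elliptic;
\item no CR orbit is open in $M$.
\end{enumerate}
Then there are a manifold $X$, diffeomorphic to the closed ball of $\RR^{2n+1}$,
and a Levi-flat immersion $\Phi:X\to\cM$ of class $C^{N/2}$ that maps $\p X$
diffeomorphically onto $M$. They have the following properties.
\begin{enumerate}[label={\rm({\bf\Roman*})}]
\item There is a $C^{N/2}$ function $t:X\to[-1,1]$ without critical points such
that $t^{-1}(\pm1)$ is the point of $\p X$ over $p_\pm$, and every other level
set is a complex leaf diffeomorphic to a closed ball. This property determines
$(X,\Phi)$ up to diffeomorphism. Away from $t^{-1}(\pm1)$, $\Phi$ and $t$ are of
class $C^{N-2}$.
\item $\Phi$ is an embedding if and only if $\Phi(\inte X)\cap M=\emptyset$. This
holds if $M$ lies in the zero set of a plurisubharmonic function on $\cM$ and
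that zero set contains no germ of a complex hypersurface.
\item If $M$ lies in the boundary of a strongly pseudoconvex domain
$\Omega\Subset\cM$ of class $C^2$, then $\Phi$ is an embedding and the leaves are
Stein submanifolds of $\Omega$. Moreover $\wh M=\Phi(X)$ is both the
$\mathcal O(\ov\Omega)$-convex hull and the hull of holomorphy of $M$.
\end{enumerate}
Conversely, if $M$ satisfies {\rm({\bf A})} and bounds an immersed Levi-flat
hypersurface of class $C^2$, then it satisfies {\rm({\bf B})}.
\end{theorem}

As in \cite{FHYZ}, the hull of holomorphy is the intersection of all Stein
domains containing $M$. If $\ov\Omega\subset\CC^{n+1}$ is polynomially convex,
({\bf III}) says that $\wh M$ is the polynomial hull of $M$.

\begin{remark}
In a strongly pseudoconvex boundary the Levi form of $M$ vanishes at no CR point.
Non-minimality then says that $HM+[HM,HM]$ is an integrable hyperplane field, and
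({\bf B}) follows. So Theorem \ref{main} contains the theorem of \cite{FHYZ}. It
also applies in the setting of \cite{DTZ1}, where there are two elliptic points
and the orbits are hypersurfaces of $M$.
\end{remark}

The next two examples show that neither the word ``immersion'' nor the exponent
$N/2$ can be improved.

\begin{example}[\cite{DTZ1}]
Let $\gamma:[-1,1]\to\CC$ be an immersion with a double point such that
$\gamma(u)\ne\gamma(-u)$ for $u\neq0$. On the unit ball of $\CC^n\times\RR$ put
$\Phi(z,u)=(z,\gamma(u))$. Then $\Phi$ embeds the unit sphere as a manifold
satisfying ({\bf A}) and ({\bf B}), but $\Phi$ is not injective.
\end{example}

\begin{example}\label{sharp}
We insert a logarithm into an example from \cite{Hu,FHYZ}. Let $4\le N<\infty$,
let $\kappa>0$ be small, and put
\[
X=\{|z|^2+(u-1)^2\le1\},\qquad b(u)=\frac1{\log(4/u)},\qquad
\Phi(z,u)=(z,\,u+\kappa\, b(u)z_1^N).
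\]
For $j\ge1$ we have $b^{(j)}(u)\sim c_ju^{-j}(\log u)^{-2}$ as $u\to0$, with
$c_j\ne0$. Near the origin $u\sim|z|^2/2$ on $\p X$, so $b(u)z_1^N$ is of class
$C^N$ on $\p X$. Hence $M=\Phi(\p X)$ is a $C^N$-small perturbation of a round
sphere and lies in a strongly convex hypersurface. The map $\Phi$ is $C^1$-close
to the inclusion and holomorphic in $z$, so ({\bf A}) and ({\bf B}) hold and
$\wh M=\Phi(X)$. Write $\wh M$ as a graph $\im w=V(z,\re w)$. For
$z=(se^{i\pi/2N},0,\dots,0)$ and $s^2\le u\le1$ we have $V(z,u)=\kappa b(u)s^N$.
With $j=[N/2]$, the values of $\p_u^jV$ at $u=s^2$ and $u=2s^2$ differ by a
quantity comparable to $s^{N-2j}(\log s)^{-2}$. Thus $\wh M$ is not of class
$C^\sigma$ for any $\sigma>N/2$.
\end{example}

We keep the four-step scheme of \cite{FHYZ}: a local construction, openness,
closedness, and identification of the hull. Each step needs a new argument. The
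local result, proved in \S2, is the following.

\begin{theorem}\label{local}
Let $p$ be an elliptic point of a $C^N$ submanifold $M\subset\CC^{n+1}$ of real
codimension two, with $n\ge2$ and $N\ge4$. Suppose that the CR points near $p$
are non-minimal. Then a neighborhood of $p$ in $M$ is part of the boundary of an
embedded Levi-flat hypersurface of class $C^{N/2}$. Its leaves are graphs over
strongly convex domains, are bounded by CR orbits, and shrink to $p$. They are
the level sets of a $C^{N/2}$ function without critical points, whose restriction
to $M\sm\{p\}$ is of class $C^{N-1}$.
\end{theorem}

The next two steps concern arbitrary families of boundaries.

\begin{definition}
A \emph{$C^l$ family} is a generic $C^l$ submanifold $S\subset\cM$ of real
codimension two, with a proper $C^l$ submersion $t$ onto an open interval, whose
fibers $S_t$ are connected and orientable and satisfy $HS\subset TS_t$. A
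\emph{filling} of $S_t$ is a compact connected $2n$-dimensional $C^1$ manifold
with boundary, with a $C^1$ immersion into $\cM$ that has complex tangent spaces
and maps the boundary diffeomorphically onto $S_t$.
\end{definition}

Nothing is assumed about the Levi form of $S_t$. A filling may cross itself and
may pass through its own boundary. For strongly pseudoconvex $S_t$, immersed
solutions of the Plateau problem are discussed in \cite{HL2}. In \S3 we prove:

\begin{theorem}\label{open}
Let $S$ be a $C^{k+1}$ family, where $n\ge2$ and $k$ is an integer $\ge2$, or
$\infty$, or $\omega$. If $S_0$ has a filling, then $S_t$ has a unique filling
$X_t$ for small $|t|$. The $X_t$ are the leaves of an immersed Levi-flat
hypersurface of class $C^k$ up to its boundary, on which $t$ is a proper $C^k$
submersion.
\end{theorem}

In \cite{FHYZ} singular limit leaves are excluded by the
Eliashberg--Floer--McDuff theorem on fillings of the standard contact sphere.
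Without pseudoconvexity there is no contact structure. In \S4 we prove an a
priori estimate instead, by counting points on a polar curve in the manner of
L\^e \cite{Le} and Teissier \cite{Te}. Only one homology group is involved.

\begin{theorem}\label{closed}
Let $S$ be a $C^3$ family, $n\ge2$, and let $t_j\to0$. If each $S_{t_j}$ has a
filling $X_j$ with $H_n(X_j;\CC)=0$, then $S_0$ has a filling.
\end{theorem}

The family $S_t=\{|Z|=1,\ \sum Z_i^2=t\}$, $|t|<1/2$, shows that the assumption
on $H_n$ is needed. The last step, carried out in \S5, is:

\begin{theorem}\label{hull}
In the situation of Theorem \ref{main}{\rm({\bf III})}, $\wh M$ is
$\mathcal O(\ov\Omega)$-convex.
\end{theorem}

Throughout, $n\ge2$, and $\cM$ is properly embedded in some $\CC^d$ and carries
the induced metric. Homology has complex coefficients.

\section{Local theory: Sharp regularity near an elliptic CR singularity}

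\subsection{CR functions and CR orbits}\label{prelim}

Let $S\subset\CC^{n+1}$ be a generic $C^l$ submanifold, possibly with boundary.
The forms $dZ_1,\dots,dZ_{n+1}$ are linearly independent on $S$. A $C^l$ function
$g$ on $S$ is CR exactly when $dg=\sum(\p_jg)\,dZ_j$ for some functions $\p_jg$.
These are unique and of class $C^{l-1}$. If $l\ge2$, Cartan's lemma shows that
they are CR and that $\p_i\p_jg=\p_j\p_ig$. The operators $\p_j$ commute with
restriction to a generic submanifold, and they define $\xi g$ for every
holomorphic vector field $\xi$. Along a path $\gamma$ in $S$ from $x$ to $y$ we
have Taylor's formula
\begin{equation}\label{taylor}
g(y)=\sum_{|\alpha|<l}\frac{\p^\alpha g(x)}{\alpha!}(y-x)^\alpha
-\sum_{|\alpha|=l}\int_\gamma\frac{\p^\alpha g(Z)}{\alpha!}\,d(y-Z)^\alpha ,
\end{equation}
and similarly for each $\p^\beta g$. By Whitney's theorem, $g$ therefore has a
$C^l$ extension $\tilde g$ such that $\db\tilde g$ and its derivatives of order
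$\le l-1$ vanish on $S$.

Now let $S$ be a $C^{k+1}$ family, with its fibers oriented continuously. For
holomorphic maps $\pi:\cM\to\CC^n$ and $h:\cM\to\CC$ put
\[
T_h(t,z)=\int_{\zeta\in S_t}h(\zeta)\,B(\pi(\zeta),z),
\]
where $B$ is the Bochner--Martinelli kernel of $\CC^n$. Forms of type
$(n+1,n-2)$ vanish on $S_t$, so the $(0,1)$-part of the current $\pi_*(h[S_t])$
is $\db$-closed. Hence $T_h(t,\cdot)$ is the unique compactly supported solution
of
\begin{equation}\label{dbar}
\db T_h=-\pi_*(h[S_t])^{0,1},
\end{equation}
with signs chosen so that $\db\chi_D=-[\p D]^{0,1}$ for a domain $D$. Where
$z\notin\pi(S_t)$, it is holomorphic in $z$ and $C^k$ in $(t,z)$. The next lemma
is the device of \cite[Theorem 2.3.2$'$]{Ho} with a parameter.

\begin{lemma}\label{jump}
Suppose that $\pi^{-1}(z_0)\cap S_{t_0}$ is a single point $q$ and that $d\pi$ is
injective on $T_qS_{t_0}+JT_qS_{t_0}$. Near $(t_0,z_0)$, let $D_t$ be the side of
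$\pi(S_t)$ having $\pi(S_t)$ as oriented boundary. Then $T_h$ is of class $C^k$
in $(t,z)$ up to $\p D_t$ from either side. Its inner boundary value minus its
outer one is the value of $h$ at the corresponding point of $S_t$.
\end{lemma}

\begin{proof}
Near $q$, the map $(\pi,t)$ is a CR diffeomorphism of $S$ onto a generic
submanifold of $\CC^{n+1}$ lying in $\CC^n\times\RR$. So $h$ defines a $C^{k+1}$
CR function there. Let $\tilde h(t,z)$ be its Whitney extension, and let
$\beta(z)$ be a cutoff function equal to $1$ near $z_0$. By \eqref{dbar},
$T_h-\chi_{D_t}\beta\tilde h$ is the Bochner--Martinelli transform of a sum of
two terms. One is the form $-\chi_{D_t}\beta\,\db_z\tilde h$, which is $C^k$ in
$(t,z)$. The other is supported away from $z_0$ and consists of integrals over
$S_t$ and $D_t$ that depend $C^k$-smoothly on $t$. Thus
$T_h-\chi_{D_t}\beta\tilde h$ is $C^k$ near $(t_0,z_0)$.
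\end{proof}

We also need Sussmann's construction \cite{Su}, keeping track of smoothness.

\begin{lemma}\label{orbits}
Let $M'$ be a generic $C^N$ submanifold of codimension two with no open CR orbit.
There is a closed subset of $M'$, each point of which lies on a germ of a complex
$(n-1)$-dimensional submanifold contained in that subset, and off which the
orbits are the leaves of a $C^{N-1}$ foliation of codimension one.
\end{lemma}

\begin{proof}
Consider the push-forwards of local $C^{N-1}$ sections of $HM'$ by compositions
of flows of such sections. Their flows are of class $C^{N-1}$ and preserve each
orbit. Let $\mathcal D_x\supset H_xM'$ be the span of their values at $x$. Then
$\mathcal D$ is invariant under all these flows, and its dimension is lower
semicontinuous. Let $\phi^1,\dots,\phi^m$ be the flows of fields giving a basis
of $\mathcal D_x$. The map
$s\mapsto\phi^1_{s_1}\circ\dots\circ\phi^m_{s_m}(x)$ parametrizes a submanifold
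of the orbit of $x$ that is tangent to $\mathcal D$. So $m<2n$. On the closed
invariant set where $m=2n-2$, this submanifold is complex. Where $m=2n-1$, we let
$x$ run over a transversal arc and obtain a foliated chart of class $C^{N-1}$.
\end{proof}

\subsection{CR orbits and flattening near an elliptic point}

Let $M$ be as in Theorem \ref{local}, with $N<\infty$. Write it as
\[
w=\phi(z)=G(z)+iE(z),\qquad G=Q+O(|z|^3),\quad E=O(|z|^3),
\]
with $G,E$ real, and use $z$ as a coordinate on $M$. For a function $g(z)$ put
$g_r(z)=r^{-2}g(rz)$. Let $R=\{\frac14\le Q\le4\}$ and
$R'=\{\frac12\le Q\le2\}$. The following lemma is a quantitative form of
arguments in \cite{DTZ1,FHYZ}.

\begin{lemma}\label{tau}
Near $0$, the orbits are the level sets of a function $\tau$ that is $C^{N-1}$
and has no critical points off $0$. They are radial graphs over the unit sphere,
and for small $r$
\[
\|\tau_r-G_r\|_{C^{N-2}(R')}\le C\|E_r\|_{C^N(R)} .
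\]
\end{lemma}

\begin{proof}
The graph of $\phi_r$ is a complex linear image of $M$, and $\phi_r\to Q$ in
$C^N(R)$. Its complex tangent bundle is $H=\{v:\db\phi_r(v)=0\}$. For a
nonvanishing section $v$ of $H$, the bracket $[v,Jv]$ is transversal to $H$,
because this is so for $Q$. By non-minimality, $\mathcal D=H+\RR[v,Jv]$ is
integrable, and its leaves are the orbits. Now $\mathcal D$ is a smooth function
of the $2$-jet of $\phi_r$, and it becomes $\ker dG_r$ when $E_r$ is replaced by
$0$. In the coordinates $\sigma=z/|z|$ and $g=G_r$, it is therefore given by
$dg=\beta$, where $\beta$ is a one-form in $\sigma$ with
$\|\beta\|_{C^{N-2}}\le C\|E_r\|_{C^N(R)}$.

Fix $\sigma_0$ and let $\frac13\le c\le3$. Lift the great semicircles starting at
$\sigma_0$ to the leaf through $(\sigma_0,c)$. The lifts stay in $R$. They all
end at the same point, since the semicircles form a connected family of paths
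with fixed ends. So the leaf is a graph $g=\gamma(\sigma,c)$. The usual estimates
for ordinary differential equations give
$\|\gamma-c\|_{C^{N-2}}\le C\|\beta\|_{C^{N-2}}$. Let $\tau$ be constant on the
orbits and equal to $G$ on the ray through $\sigma_0$. Then
$\gamma(\sigma,\tau_r)=G_r$, which gives the estimate. Lemma \ref{orbits} shows
that $\tau$ is $C^{N-1}$.
\end{proof}

Formal flattening is due to Huang and Yin \cite{HY}. In the elliptic case it has
a short proof that is valid in finite smoothness. For the polynomial extension
used in it, compare \cite{LNR2}.

\begin{lemma}\label{flat}
The coordinates can be chosen so that $E=o(|z|^N)$.
\end{lemma}

\begin{proof}
Suppose that $E=E^{(m)}+o(|z|^m)$, where $E^{(m)}$ is a homogeneous polynomial of
degree $m$ and $3\le m\le N$. Then $\|E_r\|_{C^N(R)}=O(r^{m-2})$. By Lemma
\ref{tau}, the functions $g=r^{2-m}(\phi_r-\tau_r)$ are bounded in $C^2(R')$.
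They satisfy $\db g\wedge\db\phi_r=0$. A subsequence converges in $C^1$ as
$r\to0$, and the limit is a CR function on $\{Q=1\}$ with imaginary part
$E^{(m)}$. By Bochner's theorem it extends to a holomorphic function $h$ on
$\{Q<1\}$.

The map $P\mapsto\Delta((Q-1)P)$ is injective on polynomials of degree $\le m-2$,
by the maximum principle, and hence bijective. So the harmonic extension of
$E^{(m)}$ from $\{Q=1\}$ is a polynomial of degree $\le m$, and the same is true
of $h$. Replacing $h$ by $\frac12(h(z)+(-1)^mh(-z))$, we may assume that its
homogeneous parts $h_j$ vanish unless $m-j$ is even. Put
$P(z,w)=\sum h_j(z)w^{(m-j)/2}$. By homogeneity $\im P(z,Q(z))=E^{(m)}(z)$. After
the change of coordinates $w\mapsto w-P(z,w)$ we have $E=o(|z|^m)$. Now use
induction on $m$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

First let $N<\infty$, and take the coordinates of Lemma \ref{flat}. Then
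$\|E_r\|_{C^N(R)}=o(r^{N-2})$, and Lemma \ref{tau} gives
\begin{equation}\label{small}
|D^j(\tau-G)|+|D^j(\phi-\tau)|=o(|z|^{N-j}),\qquad j\le N-2 .
\end{equation}
In particular $\tau$ is $C^{N-2}$ at $0$ and has the Hessian of $Q$ there. For
small $u_0$, the set $\Delta=\{(z,u):\tau(z)\le u<u_0\}$ is convex, and the
domains $D_u=\{\tau<u\}$ are strongly convex. Apply Lemma \ref{jump} with
$t=\tau$, $\pi=z$ and $h=w$. Since $T_w(u,\cdot)$ vanishes outside $\ov D_u$, we
obtain a function $\psi\in C^{N-2}(\Delta\sm\{0\})$, holomorphic in $z$, such
that $u+\psi=\phi$ on $\p D_u$.

For a function $g$ on $\Delta\sm\{0\}$ write $g^b(z)=g(z,\tau(z))$. If $g$ is
$C^1$ and holomorphic in $z$, then
\[
(\p_ug)^b=\frac{\langle\db g^b,\db\tau\rangle}{|\db\tau|^2},\qquad
(\p_{z_i}g)^b=\p_{z_i}g^b-(\p_ug)^b\,\p_{z_i}\tau .
\]
We have $|\db\tau|\ge c|z|$ and $D^j\tau=O(|z|^{2-j})$ for $j\le N-2$. So in
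estimates of the form \eqref{small}, applying $\p_u$ costs one derivative and two
powers of $|z|$, while applying $\p_{z_i}$ costs one derivative and one power.
Starting from $\psi^b=\phi-\tau$, we get
$(\p_z^\alpha\p_u^l\psi)^b=o(|z|^{N-|\alpha|-2l})$ for $|\alpha|+l\le N-2$. These
derivatives are holomorphic on $D_u$, and $|z|^2\asymp u$ on $\p D_u$. The
maximum principle gives
\[
|D^j\psi|=o(u^{N/2-j})\quad\text{on }\Delta\sm\{0\},\qquad j\le N-2 .
\]
Thus $\psi\in C^{[N/2]}(\Delta)$, and $d\psi(0)=0$.

Let $N=2j+1$. Then $j+1\le N-2$, so $|D^{j+1}\psi|\le Cu^{-1/2}$. Given two
points of $\Delta$ at distance $\delta$, raise both by $\delta$ in the
$u$-direction and join the new points by a segment. On each of the three
segments, $D^j\psi$ varies by $O(\delta^{1/2})$. Hence $\psi\in C^{N/2}$ in all
cases. The image of $(z,u)\mapsto(z,u+\psi(z,u))$, with the function $u$, is the
required hypersurface.

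If $N=\infty$, we apply this for every finite $N$. The leaves are determined by
their boundaries, so the hypersurface does not depend on the choice and is
$C^\infty$. To get a smooth function, we take the one that is constant on the
leaves and equals the parameter on a smooth transversal arc starting at $p$.

If $N=\omega$, we use a theorem of Huang and Yin \cite{HY}: a real analytic $M$
with non-minimal CR points lies in $\{\im w=0\}$ near an elliptic point, in
suitable holomorphic coordinates. Then we take $\{\im w=0,\ \re w\ge G(z)\}$ and
the function $\re w$. \qed

\section{Openness: Deformation of an immersed filling}

\subsection{The structure of a filling}

We use the theorem of Harvey and Lawson \cite{HL} in the following form. Let
$S_0$ be a compact connected oriented maximally complex $C^1$ submanifold of
dimension $2n-1\ge3$ in a Stein manifold. Then there is a unique holomorphic
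$n$-chain in the complement of $S_0$, with finite mass and relatively compact
support, whose boundary is $[S_0]$. This chain is $\pm[V]$ for an irreducible
variety $V$.

Let $(X,\Phi)$ be a filling of $S_0$. By Stokes' theorem, $\Phi_*[X]=[V]$. Let
$\Sigma$ be the set of $x\in X$ such that $\Phi^{-1}(\Phi(x))\ne\{x\}$.

\begin{lemma}\label{sheets}
Two disjoint nonempty open subsets of $X$ cannot have the same image. The set
$\Sigma$ is closed and has measure zero, and a connected open subset of $\inte X$
stays connected when $\Sigma$ is removed. The filling is unique up to
diffeomorphism.
\end{lemma}

\begin{proof}
The first assertion holds because $[V]$ has multiplicity one. The set $\Sigma$ is
closed because $\Phi$ is an immersion of a compact manifold. Near a point $q$,
the sheets of $X$ through $q$ are holomorphic graphs over a common ball
$U\subset\CC^n$, with at most one exception, since $\Phi|_{\p X}$ is injective.
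The exception is a graph over one side $\ov D$ of a real hypersurface in $U$. On
each sheet, $\Sigma$ is the set where this graph meets one of the others. No two
graphs agree on an open set. Hence $\Sigma$ is a proper analytic subset over $D$
and over $U\sm\ov D$, and by Rad\'o's theorem it is nowhere dense over $\p D$.
This proves the second assertion.

Finally, $\Phi$ identifies $\inte X\sm\Sigma$ with the regular part of $V$. The
points of $X$ over $q$ correspond to the local connected components of this
regular part at $q$. So $V$ determines $X$.
\end{proof}

\subsection{Proof of Theorem \ref{open}}

Assume first that $k<\infty$. Let $(X,\Phi)$ be the filling of $S_0$, orient the
$S_t$ so that $S_0=\p X$, and let $V_t$ be the Harvey--Lawson variety of $S_t$.
We must show that $V_t$ splits into sheets following those of $X$.

Call a linear map $\pi:\CC^d\to\CC^n$ \emph{adapted} at $q\in\Phi(X)$ if the
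fiber of $\pi$ through $q$ meets $S_0$ at most in $q$, and $\pi\circ\Phi$ is a
local diffeomorphism at every point of $X$ mapped into that fiber. By Sard's
theorem almost every $\pi$ is adapted at $q$. For $z\notin\pi(S_t)$, let
$\mathcal F(t,z)$ be the fiber of $V_t$ over $z$, counted with multiplicities.
For a polynomial $h$, the function $\pi_*(h[V_t])$ has compact support and solves
\eqref{dbar} up to sign. Therefore
\begin{equation}\label{trace}
\sum_{y\in\mathcal F(t,z)}h(y)=T_h(t,z).
\end{equation}
The sign is correct for $t=0$, and then for small $t$ by the continuity of $T_1$.

We shall use the following fact. Suppose that a finite subset of $\CC^d$ with
multiplicities depends on parameters, and that all its sums $\sum h(y)$ are
$C^k$. If for one value of the parameters it contains $q$ with multiplicity one,
then for nearby values it has exactly one point near $q$, and this point is a
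$C^k$ function of the parameters. To see this, apply Newton's identities and the
implicit function theorem to linear coordinates, each of which separates $q$ from
the other points.

A \emph{local deformation} at $x\in X$ is a $C^k$ map $s(t,z)$, holomorphic in
$z$, such that
\[
\pi(s(t,z))=z,\qquad s(t,z)\in\ov V_t ,
\]
and such that $s(0,\cdot)$ parametrizes the sheet of $X$ at $x$. Here $\pi$ is
any linear map for which $\pi\circ\Phi$ is a local diffeomorphism at $x$, and
$(t,z)$ is near $(0,\pi\Phi(x))$. If $x\in\p X$, then $z$ is restricted to
$\ov D_t$, the side of the local projection of $S_t$ as in Lemma \ref{jump}, and
we require $s(t,\p D_t)\subset S_t$. By the implicit function theorem, the
existence of $s$ does not depend on $\pi$. We call $x$ \emph{good} if $s$ exists.
The good points form an open set.

\medskip\noindent
\emph{Step 1: every $x\in\inte X\sm\Sigma$ is good.} Take $\pi$ adapted at
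$q=\Phi(x)$. Then $\pi(q)\notin\pi(S_0)$, and $q$ is a simple point of
$\mathcal F(0,\pi(q))$. By \eqref{trace} and the fact above, $V_t$ is a single
graph near $q$, and this graph is a local deformation.

It follows that two local deformations at any point $x$ agree for small $t$ near
a nearby point of $\inte X\sm\Sigma$. By the identity theorem they have the same
germ at $x$. Hence local deformations patch together, for small $|t|$, over any
compact set of good points.

\medskip\noindent
\emph{Step 2: a point $x\in\p X$ is good if all interior points over
$q=\Phi(x)$ are good.} Take $\pi$ adapted at $q$, and let $s_1,\dots,s_m$ be the
local deformations at these interior points. For small $t$ they are distinct as
functions of $z$, by Lemma \ref{sheets}. So they all belong to $\mathcal F(t,z)$,
with multiplicities, on both sides of $\p D_t$. Remove them. The sums over the
remaining points are $T_h-\sum h(s_i)$. By Lemma \ref{jump} these sums are $C^k$
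up to $\p D_t$ from both sides, so the remaining sets have limits on $\p D_t$.
The inner limit is the outer limit together with the point of $S_t$. At
$(0,\pi(q))$ the inner limit contains $q$ once and the outer one does not contain
it. The point near $q$ of the remaining set over $\ov D_t$ is thus a local
deformation at $x$.

\medskip\noindent
\emph{Step 3: all points are good.} Choose $a\in\CC^d$ so that no interior point
of $\Sigma$ is critical for $\varphi=|\Phi-a|^2$. Almost every $a$ will do.
Indeed, the exceptional $a$ lie in the image, under $(x,v)\mapsto\Phi(x)+v$, of
the part over $\Sigma$ of the normal bundle of $\inte X$ in $\CC^d$, and this
part has measure zero.

Suppose that some point is not good. Among such points choose one with the
largest value of $\varphi$, let $q$ be its image, and take $\pi$ adapted at $q$.
We show that every point $x$ over $q$ is good, which is a contradiction. By Steps
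1 and 2 we may assume that $x\in\Sigma\cap\inte X$. Then $d\varphi(x)\neq0$, the
function $\varphi$ is strongly plurisubharmonic, and all points with
$\varphi>\varphi(x)$ are good. Since $n\ge2$, there is a Hartogs figure
$P_0\Subset\{\varphi>\varphi(x)\}$ whose envelope is a small coordinate polydisc
$P$ containing $x$. Use $z=\pi\circ\Phi$ as a coordinate on $P$. The local
deformations patch to a map $s(t,z)$ on $P_0$. The Cauchy integral extends it to
$P$, holomorphically in $z$ and $C^k$ in $(t,z)$.

It remains to check that $s(t,z)\in\ov V_t$ near $x$. The set $P\sm\Sigma$ is
connected and consists of good points. By the identity theorem, near each of its
points $s$ agrees for small $t$ with the local deformation there. Let $U$ be a
small ball about $\pi(q)$. The set $U\sm\pi(S_t)$ has one component if
$q\notin S_0$ and two if $q\in S_0$. By what we have just seen, for small $t$ the
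graph of $s(t,\cdot)$ lies in $V_t$ over a nonempty open subset of each
component. As $V_t$ is closed and analytic over that component, it contains the
whole graph over it. So $x$ is good.

\medskip\noindent
\emph{Step 4: the hypersurface.} Extend $\Phi$ to a local diffeomorphism of a
tubular neighborhood of a slight enlargement of $X$, and lift the local
deformations to it. By compactness they patch to a $C^k$ manifold $\mathcal X$
with boundary, with a proper submersion $t$ whose fibers are fillings $X_t$ of
$S_t$. We show that $\mathcal X\to\cM$ is an immersion, by an argument used in
\cite{LNR1,FHYZ}.

In local coordinates $(z,w)$ of $\cM$, $X_t$ is a graph $w=h(t,z)$. The vector
$\p_th\,\p/\p w$ defines a holomorphic section $\nu$ of the normal bundle of
$X_t$, continuous up to the boundary. If $\nu$ vanished at a boundary point, then
$TS$ would equal $TX_t$ there, whereas $S$ is generic. So the zero set of $\nu$
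is a compact analytic subset of $\inte X_t$ of pure dimension $n-1\ge1$, and it
is empty. Thus $\mathcal X$ is immersed. We record that $dt$ is the pull-back of
the $(1,0)$-form
\begin{equation}\label{theta}
\theta=\frac{dw-\p_zh\cdot dz}{\p_th}.
\end{equation}
This form is holomorphic along each leaf, vanishes nowhere, and has kernel
$TX_t$.

Fix holomorphic vector fields $\xi_1,\xi_2,\dots$, finite in number, that span
the tangent bundle of $\cM$. By \eqref{theta}, the functions
$\xi_{i_1}\cdots\xi_{i_l}t$ with $l\le k$ are continuous on $\mathcal X$ and
holomorphic on the leaves. By \S\ref{prelim}, their boundary values can be
computed on $S$. Hence
\begin{equation}\label{max}
\max_{X_t}|\xi_{i_1}\cdots\xi_{i_l}t|=\max_{S_t}|\xi_{i_1}\cdots\xi_{i_l}t|,
\qquad l\le k .
\end{equation}

The case $k=\infty$ follows from the finite case and the uniqueness of fillings.
If $k=\omega$, then $t$ extends holomorphically to a neighborhood of $S_0$, so
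the right side of \eqref{max} is at most $C^{l+1}l!$ for small $|t|$. Locally the
coordinate fields are holomorphic combinations of the $\xi_i$. Therefore
$|\p^\alpha t|\le C_1^{|\alpha|+1}\alpha!$ near any point of $\mathcal X$. By
\eqref{taylor}, the Taylor series of $t$ at that point converges to a holomorphic
function $f$ that equals $t$ on $\mathcal X$. Since $df=\theta\neq0$, the sheet
lies in the real analytic hypersurface $\{\im f=0\}$. \qed

\section{Closedness: A lower bound for the conormal form}

We prove Theorem \ref{closed}. Let $\Phi_j$ be the immersion of $X_j$. By Theorem
\ref{open}, applied at $t_j$, each $X_j$ carries the form $\theta$ of
\eqref{theta}. The images $\Phi_j(X_j)$ stay in a compact set, by the maximum
principle. By \eqref{max} with $l\le2$ and by Stokes' theorem, there are
constants $C,c_0>0$, independent of $j$, such that
\begin{equation}\label{apriori}
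|\theta|+|\nabla\theta|\le C\ \text{ on }X_j,\qquad
|\theta|\ge c_0\ \text{ on }\p X_j,\qquad \operatorname{Vol}(X_j)\le C .
\end{equation}

\begin{lemma}\label{graph}
For each $\e>0$ there is $r>0$ with the following property. If $x\in X_j$ and
$|\theta(x)|\ge\e$, then a neighborhood of $x$ containing the intrinsic ball of
radius $r$ is a graph $w=h(z)$, with $C^2$ norm at most $1/r$, in a chart from a
fixed compact family. The graph lies over a ball, or over the part of a ball on
one side of the projection of $S_{t_j}$.
\end{lemma}

\begin{proof}
Since $TX_j=\ker\theta$, \eqref{apriori} bounds the second fundamental form by
$C'/\e$ on an intrinsic ball about $x$ of definite radius. Take coordinates with
$\ker\theta(x)=\{dw=0\}$. On a smaller ball of definite radius, $z$ is a nearly
isometric local diffeomorphism. So short segments in $z$-space lift until they
reach $\p X_j$. If $\dist(x,\p X_j)>10r$, lift the segments starting at $z(x)$.
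Otherwise, center the chart at a nearest boundary point. As $S_{t_j}\to S_0$ in
$C^2$ and $S_0$ is embedded, the part of $S_{t_j}$ in a ball of definite radius
is a graph over a nearly flat hypersurface of $z$-space. Lift the segments that
leave this hypersurface in a fixed inward direction. They do not return to it, so
their lifts do not meet $\p X_j$ again.
\end{proof}

It thus suffices to bound $|\theta|$ from below. The next two lemmas take the
place of the Stein property, which the leaves need not have.

\begin{lemma}\label{sep}
Holomorphic functions separate the points of $\inte X_j$.
\end{lemma}

\begin{proof}
The holomorphic vector fields $\theta(\xi_i)\xi_l-\theta(\xi_l)\xi_i$ are tangent
to $X_j$ and span its tangent bundle. Suppose that $x\neq y$ are not separated.
Choose among these fields a basis $L_1,\dots,L_n$ at $x$. The maps
$s\mapsto\Phi_j(\exp(\sum s_iL_i)x)$ and $s\mapsto\Phi_j(\exp(\sum s_iL_i)y)$
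have the same Taylor series. Hence $x$ and $y$ have disjoint neighborhoods with
the same image. This contradicts Lemma \ref{sheets}.
\end{proof}

The following is a variant of the homological property of Runge pairs \cite{AN}.

\begin{lemma}\label{runge}
Let $Y$ be a holomorphically separable complex manifold of pure dimension $m$,
let $Z:Y\to\CC^{n+1}$ be holomorphic, and let $F\Subset Y$ be open. Suppose that
$Z$ is an immersion near $\ov F$ and maps $F$ properly into a convex open set
$\mathcal C$. Then $H_m(F)\to H_m(Y)$ is injective.
\end{lemma}

\begin{proof}
The pairs of distinct points of $\ov F$ with the same image form a compact set.
So there is a holomorphic map $g:Y\to\CC^l$ such that $(Z,g)$ embeds $F$ as a
closed submanifold of $\mathcal C\times\CC^l$. In particular $F$ is Stein, and
every class in $H^m(F)$ is represented by a holomorphic $m$-form. This form
extends to $\mathcal C\times\CC^l$, where it is a locally uniform limit of
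polynomial forms. The latter pull back to holomorphic $m$-forms on $Y$, which are
closed. Thus a cycle in $F$ that bounds in $Y$ has all periods zero.
\end{proof}

We also use a standard fact of Picard--Lefschetz theory \cite{La,Mi}. Let $P$ be
a compact complex $m$-manifold with corners, and let $f$ map it holomorphically
to a closed disc. Suppose that $\p P$ consists of the preimage of the boundary
circle and of other faces, and that $f$ is a submersion on the latter and on
their intersections. Suppose also that $f$ has finitely many critical points, all
in $\inte P$. Then, for a regular value $c$,
\begin{equation}\label{lef}
\dim H_m(P,f^{-1}(c))=\text{the sum of the Milnor numbers of }f .
\end{equation}

\begin{proposition}\label{lower}
There is $\e>0$ such that $|\theta|\ge\e$ on every $X_j$.
\end{proposition}

\begin{proof}
Suppose not. We find an open set $F\subset X_j$ as in Lemma \ref{runge} with
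$H_n(F)\ne0$. By Lemmas \ref{sep} and \ref{runge}, this contradicts $H_n(X_j)=0$.

\medskip\noindent
\emph{Step 1: the limit of the conormal lifts.} Pass to a subsequence with
$\min|\theta|\to0$. The images of the maps
$\Psi_j=(\Phi_j,\theta):X_j\to T^*\cM$ are closed analytic subsets of
$\{|\theta|<c_0\}$, and they have bounded volume by \eqref{apriori}. By Bishop's
theorem \cite{Bis2}, a subsequence converges there, in the local Hausdorff sense,
to an analytic set $W$ of pure dimension $n$. The intersection of $W$ with the
zero section is a nonempty compact analytic subset of $\cM$, hence finite. Fix a
point $q$ of it. Choose global holomorphic functions $Z=(Z_1,\dots,Z_{n+1})$ that
are local coordinates centered at $q$, and write $\theta=\sum\theta_idZ_i$. From
now on we work near the origin of $(Z,\theta)$-space.

By Lemma \ref{graph} and the volume bound, $W\sm\{0\}$ is locally a finite union
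of smooth sheets, which are smooth limits of pieces of $\Psi_j(X_j)$. On each
sheet $Z$ is an immersion, and
\begin{equation}\label{sheet}
\textstyle\sum\theta_i\,dZ_i=0,\qquad |d\theta|\le C|dZ| .
\end{equation}
Consequently, along every nonconstant germ of a holomorphic curve in $W$ through
$0$,
\begin{equation}\label{order}
\ord\theta\ge\ord Z .
\end{equation}
In particular the origin is isolated in $W\cap\{Z=0\}$, as it is in
$W\cap\{\theta=0\}$.

\medskip\noindent
\emph{Step 2: a polar curve.} For a linear subspace $A\subset\CC^{n+1}$ of
dimension $n-1$, put $\Gamma=W\cap\{\theta|_A=0\}$. Off the origin, $\Gamma$ is
the preimage of a projective line under $[\theta]:W\sm\{0\}\to\PP^n$. So for
generic $A$ it has dimension at most one. It is defined in $W$ by $n-1$
equations, so it is then a curve through $0$.

We claim that, for generic $A$, the direction $[Z]$ stays away from $\PP(A)$ on
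$\Gamma\sm\{0\}$ near $0$. Let $\Lambda\subset\PP^n\times\PP^n$ be the set of
limits of $([Z],[\theta])$ as a point of $W\sm\{0\}$ tends to $0$. It is the
fiber over $0$ of the closure of the graph of this map, so it is a projective
variety of dimension at most $n-1$. For a given point of $\Lambda$, the subspaces
$A$ with $Z\in A\subset\ker\theta$ form a set of dimension at most $n-2$. Their
union over $\Lambda$ has dimension at most $2n-3$, whereas the Grassmannian of
all $A$ has dimension $2n-2$. This proves the claim.

After a linear change of coordinates, write $Z=(z_1,z_2,z')$ and
$\theta=(\theta_1,\theta_2,\theta')$, with $A=\{z_1=z_2=0\}$ and
$\Gamma=W\cap\{\theta'=0\}$. By the claim, $|Z|\le C(|z_1|+|z_2|)$ on $\Gamma$.
Replacing $z_1$ by a generic combination of $z_1$ and $z_2$, we get
$|Z|\le C|z_1|$ on $\Gamma$. By \eqref{sheet}, $\theta_1dz_1+\theta_2dz_2=0$
along $\Gamma$, and $(\theta_1,\theta_2)\neq0$ off the origin. So $\theta_2$ does
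not vanish identically on any branch. By \eqref{order}, on every branch of
$\Gamma$ at $0$,
\begin{equation}\label{branch}
\ord z_1\le\ord\theta_2<\infty .
\end{equation}

\medskip\noindent
\emph{Step 3: choice of $F$.} Fix a small $\delta>0$, and then take $r>0$ so
small that $W$ has no point with $|Z|\le r$ and $|\theta|=\delta$. We consider
only points with $|Z|\le r$ and $|\theta|<\delta$. We may assume that there
$\Gamma$ consists of its branches at $0$, that these are smooth and disjoint off
$0$, and that $z_1\theta_2\ne0$ on $\Gamma\sm\{0\}$. At the points of $W\sm\{0\}$
with $Z\in A$ we have $\theta'\ne0$, so the sheets are transversal to $A$. By
Sard's theorem we may take $r$ to be a regular value of $|Z|$ on these
intersections. This means that the covectors
\begin{equation}\label{indep}
dz_1,\quad dz_2,\quad\theta,\quad\p|Z|^2\quad\text{are linearly independent}
\end{equation}
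at all points of $W$ with $|Z|=r$ and $Z\in A$. For $n=2$ it means that there are
no such points. Choose $\eta_2<r$ so that \eqref{indep} holds on $W$ for $|Z|=r$
and $|z_1|,|z_2|\le\eta_2$. Then choose $\eta_1<\eta_2$ so that $|Z|<\eta_2/2$ on
$\Gamma\cap\{|z_1|\le\eta_1\}$. For large $j$ put
\[
\ov F=\{x\in X_j:\ \Phi_j(x)\text{ near }q,\ \ |\theta|<\delta,\ \ |Z|\le r,\ \
|z_1|\le\eta_1,\ \ |z_2|\le\eta_2\},
\]
and let $F$ be its interior. Then $\ov F$ is a compact subset of $\inte X_j$, and
$Z$ maps $F$ properly into a convex open set.

The tangent space of $X_j$ is $\ker\theta$. Hence, by the convergence of
$\Psi_j(X_j)$ to $W$, the following hold for large $j$.
\begin{enumerate}[label=(\roman*)]
\item The map $(z_1,z_2)$ is a submersion on the face $|Z|=r$ of $\ov F$.
\item The critical set $\Gamma_j=\ov F\cap\{\theta'=0\}$ of $(z_1,z_2)$ lies in
$\{|Z|<\eta_2\}$.
\item The critical set $\Gamma_j\cap\{\theta_2=0\}$ of $z_1$ is compact in $F$,
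hence finite.
\item On $\p F$, $|(z_1,\theta')|$ is bounded below by a positive constant
independent of $j$.
\end{enumerate}

\medskip\noindent
\emph{Step 4: two counts.} By (ii), $z_1$ is a proper map from $\Gamma_j$ to the
closed disc of radius $\eta_1$. Its fibers are compact analytic sets, hence
finite. So $\Gamma_j$ is a curve, and we give it the multiplicities defined by
the equations $\theta'=0$. Let $a$ be the degree of $z_1$ on $\Gamma_j$, and let
$b$ be the number of zeros of $\theta_2$ on $\Gamma_j$. We claim that
\begin{equation}\label{ab}
b\ge a\ge1 .
\end{equation}
By (iv), $(z_1,\theta'):F\to\CC^n$ is proper over a fixed ball about $0$. For
large $j$ it takes a value in that ball, because $0\in W$. Being finite, it then
takes every value in the ball. So $a\ge1$.

Next, $\Gamma\cap\{|z_1|=\eta_1\}$ is a union of disjoint circles $\gamma_i$, one
on each branch. The cycle $\Psi_j(\p\Gamma_j)$ lies in thin tubular neighborhoods
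of these circles, on which $z_1\theta_2\neq0$. There it is homologous to
$\sum m_i\gamma_i$. The $m_i$ are nonnegative, because $z_1$ winds positively
along $\p\Gamma_j$. By the argument principle, $a=\sum m_i\ord_iz_1$ and
$b=\sum m_i\ord_i\theta_2$, where $\ord_i$ is the order on the $i$-th branch. Now
\eqref{branch} gives $b\ge a$.

\medskip\noindent
\emph{Step 5: homology.} Let $F'=\ov F\cap\{z_1=c\}$ and
$F''=F'\cap\{z_2=c'\}$, for regular values $c$ and $c'$ in the open discs. At a
critical point of $z_1$ we have $\theta_1\ne0$, and the partial derivatives of
$z_1$ in the coordinates $(z_2,z')$ are $-(\theta_2,\theta')/\theta_1$. So the
Milnor numbers of $z_1$ add up to $b$. The critical points of $z_2$ on $F'$ are
the points of $\Gamma_j\cap F'$. There $\theta_2\neq0$, and the partial
derivatives of $z_2$ in the coordinates $z'$ are $-\theta'/\theta_2$. So the
Milnor numbers of $z_2|_{F'}$ add up to $a$. By (i)--(iii) and \eqref{lef},
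\[
\dim H_n(\ov F,F')=b,\qquad\dim H_{n-1}(F',F'')=a .
\]
The interior of $F''$ is a Stein manifold of dimension $n-2$, so
$H_{n-1}(F'')=0$. We get an exact sequence
\[
0\to H_{n-1}(F')\to H_{n-1}(F',F'')\to H_{n-2}(F'')\to H_{n-2}(F').
\]
Since $a\ge1$, the function $z_2|_{F'}$ has a critical point, and we take $c'$
close to its critical value. The local Milnor fiber is then an open subset of
$F''$. It lies in a ball of $F'$, and its reduced homology in degree $n-2$ is not
zero \cite{Mi}. By Lemma \ref{runge} this homology injects into $H_{n-2}(F'')$.
So the last map in the sequence is not injective, and by \eqref{ab}
\[
\dim H_{n-1}(F')\le a-1<b .
\]
The exact sequence $H_n(\ov F)\to H_n(\ov F,F')\to H_{n-1}(F')$ now shows that
$H_n(F)=H_n(\ov F)\ne0$. This is the contradiction we wanted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
By Proposition \ref{lower}, Lemma \ref{graph} applies at every point of every
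$X_j$ with the same $r$. We conclude by the usual compactness argument for
immersions with bounded curvature \cite{Lan}. Choose a maximal $r/10$-separated
subset of $X_j$. Its cardinality is bounded, because the volume is. Along a
subsequence, the graphs around these points converge in $C^1$, and the pattern of
their overlaps is constant. The limit graphs glue to a compact connected $C^1$
manifold with boundary, immersed in $\cM$ with complex tangent spaces. Its
boundary is the limit of $\p X_j\cong S_{t_j}$, so it is mapped diffeomorphically
onto $S_0$.
\end{proof}

\section{The hull, and completion of the proof of Theorem \ref{main}}

\subsection{Existence, uniqueness and embeddedness}

Let $M$ satisfy ({\bf A}) and ({\bf B}), and put $M^*=M\sm\{p_\pm\}$. By Lemma
\ref{orbits} the CR points are non-minimal, so Theorem \ref{local} applies at
$p_\pm$. In particular, the exceptional closed set of Lemma \ref{orbits} avoids a
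neighborhood of $p_\pm$ and is compact. If it were not empty, a strongly
plurisubharmonic function would have a local maximum on a complex manifold of
dimension $n-1\ge1$. So the orbits form a $C^{N-1}$ foliation of $M^*$.

We now argue as in \cite{DTZ1}. Removing two small open caps about $p_\pm$ leaves
a compact connected manifold whose boundary consists of two leaves, both simply
connected spheres. By the Reeb stability theorem \cite{Th}, a transversally
orientable foliation of codimension one with a simply connected boundary leaf is
a product over an interval. Our foliation is transversally orientable, for
otherwise its orientation cover would be a product with four boundary components.
So the space of orbits, with $p_\pm$ added, is a compact arc. Foliated charts and
the functions of Theorem \ref{local} give it a $C^{N-1}$ structure. Let $t$ be a
diffeomorphism of this arc onto $[-1,1]$. Then $(M^*,t)$ is a $C^{N-1}$ family,
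and $N-1\ge3$.

Consider the set of $t\in(-1,1)$ for which $M_t$ has a filling. By Theorem
\ref{local} it contains the values near $\pm1$, where the fillings are balls. By
Theorem \ref{open} it is open, and by Ehresmann's theorem the fillings over each
of its components are diffeomorphic to one another. By Theorem \ref{closed}, the
component adjacent to $-1$ is closed in $(-1,1)$. So every $M_t$ has a filling,
which is a ball.

Fillings are unique. Hence the hypersurfaces of Theorems \ref{local} and
\ref{open} patch to a pair $(X,\Phi)$ with the regularity stated in ({\bf I}).
The same fact gives the uniqueness in ({\bf I}), since the leaves of any such
pair are fillings of the orbits. By Ehresmann's theorem, $\{t\le0\}$ and
$\{t\ge0\}$ are diffeomorphic to the convex caps of \S2.3. Thus $X$ is a boundary
connected sum of two balls, and so is a ball.

To prove ({\bf II}), suppose that $\Phi(\inte X)\cap M=\emptyset$. For two
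leaves, possibly equal, the set
\[
\{(x,y)\in X_s\times X_t:\ x\ne y,\ \Phi(x)=\Phi(y)\}
\]
is compact and lies in $\inte X_s\times\inte X_t$. It is analytic, of dimension
at least $2n-(n+1)\ge1$ at each of its points. So it is empty, and $\Phi$ is an
embedding. The converse is clear. Now let $\rho$ be plurisubharmonic with
$\rho=0$ on $M$. On the interior of each leaf, either $\rho\circ\Phi<0$ or
$\rho\circ\Phi\equiv0$. The second case is excluded if $\{\rho=0\}$ contains no
germ of a complex hypersurface. This proves ({\bf II}).

For the last assertion of Theorem \ref{main}, let $M$ bound an immersed Levi-flat
hypersurface of class $C^2$. At a CR point $TM$ is not complex, so the Levi
distribution cuts out on $M^*$ an integrable $C^1$ hyperplane field containing
$HM$. Each orbit lies in one of its leaves and is therefore not open.

\subsection{Proof of Theorem \ref{hull} and of ({\bf III})}

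Let $\rho$ be a strongly plurisubharmonic $C^2$ defining function of $\Omega$
near $\ov\Omega$, with $-1\le\rho\le0$ on $\ov\Omega$. We may replace $\cM$ by
the Stein domain $\{\rho<\e_0\}$, since by uniqueness this does not change the
fillings. By ({\bf II}) and its proof, $K=\wh M$ is embedded and
$K\sm M\subset\Omega$. The leaves are closed submanifolds of $\Omega$, hence
Stein. Let $\mathcal H\subset\ov\Omega$ be the $\mathcal O(\cM)$-convex hull of
$K$. By the Oka--Weil theorem it is also the $\mathcal O(\ov\Omega)$-convex hull.
We show that $\mathcal H=K$ by a sweeping argument in the spirit of Oka.

The hypersurface $K$ is transversal to $\p\Omega$. On $M^*$ this follows from the
Hopf lemma on the leaves. At $p_\pm$, in the coordinates of \S2 and with
$u=\re w$, the identity $\rho(z,\phi(z))=0$ gives
$\rho_u(0)\,\p\db Q+\p_z\db_z\rho(0)=0$, so $\rho_u(0)\ne0$. By \S\ref{prelim},
$t$ has a $C^1$ extension $f$ to a compact neighborhood $U$ of $K$ such that $df$
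is complex linear along $K$, where it equals $\theta\neq0$. By transversality,
after shrinking $U$,
\begin{equation}\label{dist}
\dist(P,K)\le C|\im f(P)|,\qquad P\in U\cap\ov\Omega .
\end{equation}

\begin{lemma}\label{approx}
There is $r>0$ with the following property. For small real $\e\neq0$, any
$s\in\RR$ and any $P_0\in U$, there is a holomorphic function $g$ near the set
\[
\{P\in U\cap\ov\Omega:\ |P-P_0|\le r,\ |f(P)-s|\le2|\e|\}
\]
such that $|g-f|=o(|\e|)$ on this set, uniformly in $s$ and $P_0$.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many charts $(z,w)$ in which
$K=\{(z,h(z,u)):(z,u)\in\Delta\}$ and $t=u$. Here $\Delta$ is a closed $C^1$
domain in $\CC^n\times\RR$, and $h$ is $C^1$ and holomorphic in $z$. We take the
charts so small that a fixed vector $(e',e'')$ points strictly into $\Delta$
along $\p\Delta$. By \eqref{dist}, if $r$ is small, the given set lies well
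inside one chart. For $P=(z,w)$ in the set, $P$ is within $O(|\e|)$ of a point of
$K$ where $t=s+O(|\e|)$. So $(z,s)$ is within $O(|\e|)$ of $\Delta$. If
$\delta=C_1|\e|$ with $C_1$ large, then $(z+\delta e',s+\delta e'')$ is an
interior point of $\Delta$. Put
\[
P^*=\bigl(z+\delta e',\,h(z+\delta e',s+\delta e'')\bigr)\in K,\qquad
g(P)=f(P^*)+df_{P^*}(P-P^*).
\]
The point $P^*$ depends holomorphically on $P$ and moves in a single leaf. Hence
$f(P^*)$ is constant, and $df_{P^*}=\theta(P^*)$ is complex linear and depends
holomorphically on $P$. So $g$ is holomorphic. Since $|P-P^*|=O(|\e|)$ and $f$ is
$C^1$, we have $|g-f|=o(|\e|)$.
\end{proof}

We use Rossi's local maximum principle \cite{Ro,Ros}. If $O$ is a nonempty
relatively open subset of $\mathcal H$ with $\ov O\cap K=\emptyset$, then the
modulus of a function holomorphic near $\ov O$ attains its maximum over $\ov O$
on the boundary of $O$ in $\mathcal H$.

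Let $\e\ne0$ be small, and suppose that $\im f=\e$ at some point of
$\mathcal H\cap U$. The continuous function
\[
m(s)=\min_{\mathcal H\cap U}|f-s-i\e|\,e^{-\rho},\qquad s\in\RR,
\]
then has a zero, and it tends to infinity with $|s|$. Choose $s$ with
$m(s)=|\e|/4$, put $\zeta=s+i\e$, and let $P_0$ be a point where the minimum is
attained. The Levi polynomial of $\rho$ at $P_0$ gives a holomorphic function
$\lambda$ with
\[
\re\lambda(P_0)=\rho(P_0),\qquad
\re\lambda(P)\le\rho(P)-c|P-P_0|^2\quad\text{for }|P-P_0|\le r,
\]
where $c,r>0$ are independent of $\e$ and $r$ is as in Lemma \ref{approx}. Let
\[
O=\{P\in\mathcal H\cap U:\ |P-P_0|<r,\ |f(P)-\zeta|<|\e|/2\}.
\]
Then $P_0\in O$ and $\ov O\cap K=\emptyset$. By \eqref{dist},
$\ov O\subset\inte U$. The function $|e^\lambda/(f-\zeta)|$ equals $4/|\e|$ at
$P_0$. On the boundary of $O$ in $\mathcal H$ it is at most
$\max(e^{-cr^2},\frac12)\cdot4/|\e|$. On $\ov O$ we have
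$|f-\zeta|\ge|\e|/(4e)$, so replacing $f$ by the function $g$ of Lemma
\ref{approx} changes these values by a factor $1+o(1)$. For small $\e$, the
holomorphic function $e^\lambda/(g-\zeta)$ therefore contradicts Rossi's
principle.

Thus $\im f=0$ at all points of $\mathcal H$ near $K$. By \eqref{dist}, $K$ is
open in $\mathcal H$. Then $\mathcal H\sm K$ is compact and has no boundary in
$\mathcal H$, so it is empty by Rossi's principle. This proves Theorem
\ref{hull}.

By the maximum principle on the leaves, $K$ lies in the
$\mathcal O(\ov\Omega)$-convex hull of $M$, and so it equals that hull. Being
holomorphically convex, $K$ has a basis of Stein neighborhoods. On the other
hand, every Stein domain containing $M$ contains $K$: apply the existence and
uniqueness already proved, with that domain in place of $\cM$. So $K$ is the hull
of holomorphy of $M$. This proves ({\bf III}) and completes the proof of Theorem
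\ref{main}. \qed

\end{document}
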